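\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\mathsf h}
\newcommand{\bb}{\mathsf b}
\newcommand{\ttt}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Infinitely many $\cN=1$ AdS$_4$ geometries\\
of type IIB supergravity on $S^5\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that type IIB supergravity has infinitely many locally inequivalent, smooth, source-free supersymmetric AdS$_4$ solutions with internal space $S^5\times S^1$ and no duality twist. The same holds for every elliptic $\mathrm{SL}(2,\bbZ)$ twist. The solutions lie on two real-analytic branches that bifurcate from the SO(3) invariant vacuum of Berman, Fischbacher and Inverso. One branch preserves a U(1) subgroup of SO(6), and the other preserves no continuous subgroup. We find them by reducing the BPS equations of an eighteen-scalar sector of $D=5$ gauged maximal supergravity to an explicit Hamiltonian system with five degrees of freedom. An exact fourth-order calculation shows that the duality rotation per period varies along each branch, so a dense set of its members can be compactified. At fixed five-form flux, the number of distinct geometries grows at least quadratically with the free energy.
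\end{abstract}

\tableofcontents

\section{Introduction}

Smooth supersymmetric AdS$_4$ solutions of type IIB supergravity with a compact internal space and no sources are rare. Most known examples have internal space $S^5\times S^1$, or a Sasaki--Einstein version of it, and close around the circle only up to a hyperbolic element of $\mathrm{SL}(2,\bbZ)$ \cite{IST,GS,BGPSM}. These are S-folds rather than ordinary compactifications.

To our knowledge, only three local geometries have been found that close with a trivial or elliptic monodromy. The first is a periodic solution of $D=5$ SO(6) gauged supergravity, obtained numerically by Arav, Cheung, Gauntlett, Roberts and Rosen \cite{A1,A2}. The second is the analytic SO(3) invariant vacuum of $D=4$, $\mathrm U(4)\ltimes\bbR^{12}$ gauged supergravity, uplifted by Berman, Fischbacher and Inverso \cite{BFI} and found independently in \cite{BGvM}. The third is a U(1) invariant vacuum of the same theory \cite{BGvM,BFIS}. The spectra of the last two were studied in \cite{BGvM,CLV}. Each of the three gives many compact solutions, labelled by a winding number and by Wilson lines, but these labels do not change the local geometry.

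In this paper we show that the list of local geometries is infinite. Our results are the following.
\begin{enumerate}
\item[(i)] The SO(3) invariant solution of \cite{BFI} is the endpoint of two real-analytic families of supersymmetric solutions on $\mathrm{AdS}_4\times S^5\times\bbR$, labelled by an amplitude $0<\eps<\eps_0$. We call them rotating (R) and standing (S) waves. They are periodic along $\bbR$ up to a rotation of $S^5$ and an SO(2) duality rotation through the angle
\begin{equation}\label{main}
\vartheta_{\rm R}=\frac{3\sqrt3\,\pi}{2}\Big(1-\frac{\eps^2}{9}+O(\eps^4)\Big),\qquad
\vartheta_{\rm S}=\frac{3\sqrt3\,\pi}{2}\Big(1+\frac{8595}{2344}\,\eps^2+O(\eps^4)\Big).
\end{equation}
\item[(ii)] Fix any $\mathfrak M\in\mathrm{SL}(2,\bbZ)$ of finite order, the identity included. For a dense set of amplitudes in either family, the solution descends to a smooth $\cN=1$ solution on $\mathrm{AdS}_4\times S^5\times S^1$ with monodromy $\mathfrak M$.
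\item[(iii)] Within each family, different amplitudes give locally inequivalent ten-dimensional solutions. At five-form flux $N$ and fixed $\mathfrak M$, the number of inequivalent compact geometries with free energy below $\Lambda N^2$ is at least a positive constant times $\Lambda^2$ for large $\Lambda$.
\end{enumerate}

The closest earlier work is \cite{A2}. There a periodic perturbation of the hyperbolic SU(3) invariant S-fold was found and continued numerically, giving infinitely many hyperbolic S-folds. We borrow the idea of perturbing a solution with constant warp factor by a periodic mode. The ten-scalar model of \cite{A2} retains only a non-compact duality generator, so we need a larger truncation. Compactification also poses a different problem. An elliptic twist cannot be conjugated into $\mathrm{SL}(2,\bbZ)$ unless its angle takes special rational values, and $3\sqrt3\,\pi/2$ is an irrational multiple of $\pi$. The result therefore depends on the $\eps^2$ terms in \eqref{main} being non-zero.

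We obtain these terms by writing the BPS equations of curved domain walls \cite{CDL,BC,Celi} as a Hamiltonian flow on the hyperk\"ahler cone of the hypermultiplet manifold \cite{Swann}. The form of the Hamiltonian is suggested by the $\cN=1$ superspace description of five-dimensional supergravity \cite{superspace}, although we verify it directly. The existence argument is an instance of the equivariant Lyapunov centre theorem \cite{MRS}. It gives convergent series in $\eps$, not closed expressions, and uses no numerical input.

Section~\ref{sec:5d} derives the Hamiltonian and constructs the two families. Section~\ref{sec:uplift} uplifts and compactifies them. Section~\ref{sec:warp} distinguishes them by their ten-dimensional warp factor, and section~\ref{sec:disc} discusses the free energy and open questions. The appendices contain the check of the field equations and the fourth-order calculation.

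\section{New solutions of $D=5$ SO(6) gauged maximal supergravity}\label{sec:5d}

\subsection{The $(\bbZ_2)^2$ invariant truncation}

Split $\bbR^6$ into three planes, labelled $a=1,2,3$, and let $(\bbZ_2)^2\subset\mathrm{SO}(6)$ act by $-1$ on pairs of planes. The invariant fields form an $\cN=2$ supergravity with two vector multiplets and four hypermultiplets \cite{KW,BKPW}. Its scalars are $X^a>0$, with $X^1X^2X^3=1$, and a point of $\mathrm{SO}(4,4)/(\mathrm{SO}(4)\times\mathrm{SO}(4))$. We write
\begin{equation}
\mathfrak g=\mathfrak{so}(4,4)=\bigoplus_{i=0}^3\mathfrak{sl}(2,\bbR)_i\ \oplus\ (\bbR^2)^{\otimes4}.
\end{equation}
The factor $i=0$ is the IIB duality algebra, and the factor $i=a$ acts on the $a$-th plane. In each factor we use
\begin{equation}
\hh=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\bb=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\ttt=\bb\hh .
\end{equation}
The three vector fields gauge the rotations $\ttt_a$. The invariant form $\ip{\cdot}{\cdot}$ is $-\frac12\mathrm{tr}$ on each $\mathfrak{sl}(2)$, and $\ip{\otimes_i u_i}{\otimes_i v_i}=\frac12\prod_i\det(u_i,v_i)$. Orientations are chosen so that $\frac12\sum_i\ttt_i$ is the R-symmetry Cartan generator at the origin.

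A point of the coset determines a splitting $\mathfrak g=\mathfrak{su}(2)_R\oplus\mathfrak h\oplus\mathfrak p$. The tangent space $\mathfrak p$ has the positive metric $(\cdot,\cdot)=-\ip{\cdot}{\cdot}$. Let $I_r$, $r=1,2,3$, be an orthonormal basis of $\mathfrak{su}(2)_R$ with $[I_r,I_s]=2\epsilon_{rst}I_t$. Then $J_r=\mathrm{ad}\,I_r$ are the complex structures on $\mathfrak p$. Parallel transport with velocity $v\in\mathfrak p$ changes $I_r$ by $[v,I_r]$. The moment maps and Killing vectors enter through
\begin{equation}
\xi=\sum_aX^a\ttt_a,\quad w_a^r=X^a\ip{\ttt_a}{I_r},\quad w^r=\sum_aw^r_a,\quad
K_a=X^a(\ttt_a)_{\mathfrak p},\quad K=\sum_aK_a .
\end{equation}
With vanishing gauge fields and unit AdS$_5$ radius, the standard $\cN=2$ Lagrangian \cite{Celi} is
\begin{equation}\label{lag}
\begin{aligned}
e^{-1}\mathcal L&=\tfrac12R-\tfrac14\sum_a(\partial\log X^a)^2-(v_\mu,v^\mu)-V,\\
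V&=4\sum_{a,r}(w_a^r)^2-4\sum_r(w^r)^2+(K,K).
\end{aligned}
\end{equation}

We take all scalars to depend only on the coordinate $r$ in
\begin{equation}
\dd s_5^2=e^{2A}\dd s^2_{\rm AdS_4}+\dd r^2 ,
\end{equation}
where AdS$_4$ has unit radius. The gravitino equation is $D_\mu\epsilon+\frac13\gamma_\mu w^r\sigma_r\epsilon=0$. For spinors with $\gamma_5\sigma_3\epsilon=-\epsilon$, the gaugino and hyperino equations (eqs.~(3.30) and (3.34) of \cite{Celi}) become
\begin{equation}\label{matter}
w_a^1,\ w_a^2\ \text{ independent of }a,\qquad
(\log X^a)'=\tfrac43w^3-4w_a^3,\qquad v=J_3K .
\end{equation}

\subsection{Supersymmetric flows}\label{sec:flow}

Let $\mathcal O$ be the minimal nilpotent orbit of $\mathfrak g_{\mathbb C}$, which has real dimension 20. For $Z=P+iQ\in\mathcal O$ define
\begin{equation}
F=\ip PP=\ip QQ,\qquad \mu_a=\ip{\ttt_a}{P}.
\end{equation}
Elements of $\mathcal O$ obey $[Z,[Z,Y]]=4\ip ZYZ$. Taking $Y=\bar Z$ shows that, when $F>0$,
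\begin{equation}
I_1=P/\sqrt F,\qquad I_2=Q/\sqrt F,\qquad I_3=[P,Q]/2F
\end{equation}
span a root $\mathfrak{su}(2)$. It acts on a definite four-plane of $\bbR^{4,4}$, so it is one of the four $\mathfrak{su}(2)$ factors of the isotropy algebra of a unique point of the coset. We work in the component of $\{F>0\}$ where it is $\mathfrak{su}(2)_R$, and we assume $\mu_a>0$. The remaining fields are defined by
\begin{equation}\label{dict}
e^{2A}=2(\mu_1\mu_2\mu_3)^{1/3},\qquad X^a=\frac{e^{2A}}{2\mu_a}.
\end{equation}

We claim that every solution of
\begin{equation}\label{flow}
Z'=[\,i\xi-e^{-4A}Q,\,Z\,],\qquad \ip{\ttt_a}{Q}=0,\qquad F=8\mu_1\mu_2\mu_3
\end{equation}
is a supersymmetric solution of the five-dimensional theory.

In real terms the flow is $P'=[Q,\xi]+e^{-4A}[P,Q]$ and $Q'=[\xi,P]$. It preserves both constraints, as well as the $\mathfrak{sl}(2)_0$ component $Q_0$ of $Q$. The constraints give
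\begin{equation}\label{w12}
w_a^1=\tfrac12e^{-A},\qquad w_a^2=0 .
\end{equation}
Pairing the flow with $\ttt_a$ gives $(\log\mu_a)'=4w_a^3$. Hence $A'=\frac23w^3$, and $X^a$ obeys \eqref{matter}. Substituting $Z=e^{3A}(I_1+iI_2)$ and $\xi=w^rI_r+\xi_{\mathfrak h}+K$ gives
\begin{equation}\label{frame}
I_1'=[v,I_1]-e^{-A}I_3,\qquad I_2'=[v,I_2],\qquad I_3'=[v,I_3]+e^{-A}I_1,\qquad v=J_3K .
\end{equation}
Thus all of \eqref{matter} holds.

By \eqref{frame}, $D_r=\partial_r+\frac12e^{-A}\sigma_1\sigma_3$ in the frame $I_r$. The radial gravitino equation then reduces to $\epsilon'=\frac12A'\epsilon$. The other components reduce to $\nabla_m\epsilon+\frac12\hat\gamma_m\sigma_1\epsilon=0$ on unit AdS$_4$, which is compatible with the projector and has four real solutions. For curved walls the field equations must be checked separately, and we do so in appendix~\ref{app:eom}.

\subsection{Canonical coordinates}

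Let $e_\pm$ be the standard basis of $\bbR^2$ and let $c=c_1+ic_2$ with $c_1,c_2>0$. The element
\begin{equation}
Z_c=c\sum_i\hh_i+2c\,(e_+^{\otimes4}+e_-^{\otimes4})
\end{equation}
is nilpotent in the root $\mathfrak{sl}(2)$ generated by $e_\pm^{\otimes4}$, so it lies in $\mathcal O$. We set $Z=\mathrm{Ad}(g_0,g_1,g_2,g_3)Z_c$ with
\begin{equation}\label{param}
g_0=e^{\eta\ttt}e^{\beta_0\bb}e^{-i\chi_0\bb/2}e^{(\phi_1+i\phi_2)\hh/2},\qquad
g_a=e^{\psi_a\ttt}e^{p_a\hh/2}e^{\beta_a\bb}e^{-i\chi_a\bb/2},
\end{equation}
where all parameters are real and $0<\chi_i<\pi/2$.

Before the real group elements act, the $\mathfrak{sl}(2)_i$ component of $Z$ is $c(\cos\chi_i\,\hh-i\sin\chi_i\,\ttt)$. With $x=c_2^2$, $y=c_1^2$ and $s_i=-\ip{Q_i}{Q_i}$, this gives
\begin{equation}
|c|^2\sin^2\chi_i=x-s_i,\qquad |c|^2\cos^2\chi_i=y+s_i .
\end{equation}
We take $s_0=-j^2<0$ and $s_a=q_a^2>0$, with $j,q_a>0$. The boosts $\beta_i$ are then fixed by requiring $Q_0=-j\ttt$ and, at $\psi_a=0$,
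\begin{equation}\label{PQ}
Q_a=q_a\hh,\qquad P_a=\nu_a\hh+M_a(\cosh p_a\,\ttt-\sinh p_a\,\bb).
\end{equation}
The boosts preserve the inner product of $P_a$ and $Q_a$ and the area they span. Therefore
\begin{equation}\label{mu}
\nu_a=\sqrt{\frac{xy}{s_a}},\qquad M_a=\sqrt{\frac{(x-s_a)(y+s_a)}{s_a}},\qquad \mu_a=M_a\cosh p_a .
\end{equation}

To compute $F=\frac12\ip Z{\bar Z}$, note that the columns $u,v$ of $e^{-i\chi\bb/2}$ satisfy $\det(u,\bar u)=-\det(v,\bar v)=i\sin\chi$ and $\det(u,\bar v)=-\det(v,\bar u)=\cos\chi$. Each $\mathfrak{sl}(2)_i$ contributes $-|c|^2\cos2\chi_i$ to $\ip Z{\bar Z}$. The result is
\begin{equation}\label{F}
F=2(x-y)-\sum_is_i+\frac{2}{x+y}\Big[\prod_i\sqrt{x-s_i}\,\cosh\phi_1+\prod_i\sqrt{y+s_i}\,\cos\phi_2\Big],
\end{equation}
with $i$ running from 0 to 3.

The orbit carries the Kirillov--Kostant one-form $\Theta$. It is defined by $\Theta([\zeta,Z])=\mathrm{Im}\ip\zeta Z$, so the function $\mathrm{Im}\ip\zeta Z$ generates the flow $[\zeta,Z]$. In our parametrisation the differentials $\dd\beta_i$, $\dd\chi_i$ and $\dd\psi_a$ drop out by orthogonality, leaving
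\begin{equation}
\Theta=\mathrm{Im}\ip{Z_c}{g^{-1}\dd g}=-j\,\dd\eta-\tfrac12\Big(\sum_aq_a\dd p_a+c_2\dd\phi_1+c_1\dd\phi_2\Big).
\end{equation}
The group $\mathrm{SL}(2,\bbR)\times\mathrm U(1)^3$ acts locally freely here, so the flow-invariant locus $\{\ip{\ttt_a}Q=0,\ Q_0\propto\ttt\}$ has dimension 15. Our 15 parameters are local coordinates on it. Indeed, the kernel of $\dd\Theta$ is spanned by the $\partial_{\psi_a}$, whose images $[\ttt_a,Z]$ are independent.

The function $4\mu_1\mu_2\mu_3-\frac12\ip QQ$ generates $e^{4A}$ times the flow \eqref{flow}. On its zero level its differential is $\frac12F\,\dd H$, where
\begin{equation}\label{H}
\boxed{\ H=\log\frac{8\mu_1\mu_2\mu_3}{F}\ }
\end{equation}
is given explicitly by \eqref{mu} and \eqref{F}. In terms of $\dd\tau=e^{2A}\dd r$, the system \eqref{flow} is therefore $H=0$ together with
\begin{equation}\label{ham}
\dot q_a=\partial_{p_a}H,\quad \dot p_a=-\partial_{q_a}H,\qquad
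\dot c_2=\partial_{\phi_1}H,\quad \dot\phi_1=-\partial_{c_2}H,\qquad
\dot c_1=\partial_{\phi_2}H,\quad \dot\phi_2=-\partial_{c_1}H .
\end{equation}
The duality charge $j$ is constant. The remaining angles follow by integration, the second equation being the $\bb$ component of $Q_a'=X^a[\ttt,P_a]$:
\begin{equation}\label{angles}
\dot\eta=-\tfrac12\partial_jH,\qquad \psi_a'=X^a\nu_a/q_a .
\end{equation}

The rescaling $(c,q_a,j,\tau)\to\kappa\,(c,q_a,j,\tau)$ preserves \eqref{ham} and shifts $H$ by $\log\kappa$. We may thus fix $j=1/\sqrt3$ and allow any energy $E$, recovering the physical solution with $\kappa=e^{-E}$. We do so from now on. The infinitesimal form of the scaling is
\begin{equation}\label{euler}
j\partial_jH+\sum_aq_a\partial_{q_a}H+c_1\partial_{c_1}H+c_2\partial_{c_2}H=1 .
\end{equation}

\subsection{The SO(3) invariant solution}\label{sec:so3}

The Hamiltonian has an equilibrium at
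\begin{equation}\label{eq}
p_a=\phi_1=\phi_2=0,\qquad s_a=1,\qquad x=d+1,\qquad y=d-1,\qquad d=\frac3{\sqrt5},
\end{equation}
as the expansion in appendix~\ref{app:exp} shows. It lies inside our chart, because $y+s_0=d-\frac43>0$. There $\mu_a^2=\frac95$, $\nu_a^2=\frac45$ and $F=\frac{10}3$.

For equal $\psi_a$, the element $Z$ is invariant under cyclic permutations of the planes. These fix $\mathfrak{su}(2)_R$ and permute the other three $\mathfrak{su}(2)$ factors. Hence \eqref{eq}, and every nearby point, lies in the component required in section~\ref{sec:flow}.

Let $\mathrm{SO}(3)$ act on the first factor of $\bbR^6=\bbR^3\otimes\bbR^2$. The $(\bbZ_2)^2$ invariant part of $\mathfrak e_{6(6)}$ consists of SO(3) singlets and of the diagonal entries of traceless symmetric tensors. So a configuration that is symmetric in all three planes is SO(3) invariant, and one that is symmetric in two of them is O(2) invariant.

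At the equilibrium, \eqref{euler} gives $\dot\eta=-1/2j$. Undoing the rescaling, we find
\begin{equation}
\dd s_5^2=\frac{25}{54}\Big(\dd s^2_{\rm AdS_4}+\frac25\dd\eta^2\Big),\qquad
\Big|\frac{\dd\psi_a}{\dd\eta}\Big|=\frac2{3\sqrt3}.
\end{equation}
These are the five-dimensional metric of \cite{BFI} and the value of its Wilson line scalars $\tilde\nu_a$. We thus identify \eqref{eq} with that solution. Its ten-dimensional warp factor is matched in section~\ref{sec:warp}.

\subsection{Rotating and standing waves}

Near \eqref{eq} we use the coordinates
\begin{equation}\label{z}
x=d(1+z_1)+1+z_2,\qquad y=d(1+z_1)-1-z_2,\qquad s_a=1+z_3+\delta_a,\qquad \sum_a\delta_a=0 .
\end{equation}
The Legendre transform of $H$ is an analytic Lagrangian $L$, even in the velocities and invariant under permutations of the planes. Its linearised equations, derived in appendix~\ref{app:exp}, are
\begin{equation}\label{lin}
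\ddot\delta_a=-\tfrac49\delta_a,\qquad \ddot z=-\mathsf{KU}z,\qquad
\mathcal P(\lambda)\equiv9\det(\lambda-\mathsf{KU})=9\lambda^3-49\lambda^2+14\lambda+36 .
\end{equation}
The $\delta_a$ oscillate with frequency $\frac23$, and no multiple of this frequency resonates with $z$. Indeed, for $k=0,1,2,3$ we have $\mathcal P(4k^2/9)=36,\ \frac{100}3,\ -\frac{1172}{27},\ -116$. All larger $k$ are covered by $\mathcal P(\lambda)>0$ for $\lambda\ge\frac{49}9$.

We look for solutions that are $2\pi$-periodic in $\theta=\omega\tau$, with $z$ even in $\theta$, of either of two types:
\begin{equation}\label{ansatz}
\begin{aligned}
\text{R:}&\quad \delta_a=\zeta(\theta+2\pi a/3),\qquad z(\theta+2\pi/3)=z(\theta),\\
\text{S:}&\quad (\delta_1,\delta_2,\delta_3)=(2,-1,-1)\,\zeta(\theta).
\end{aligned}
\end{equation}
Here $\zeta$ is even, and for type R it has no harmonics of order divisible by three. Both spaces are fixed point sets of symmetries of $L$, so the Euler--Lagrange operator preserves them.

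On either space, the linearisation at $\omega=\frac23$ is Fredholm of index zero from $C^2$ to $C^0$. By \eqref{lin}, its kernel is spanned by $\zeta=\cos\theta$. Let $\eps$ be the coefficient of $\cos\theta$ in $\zeta$. The analytic implicit function theorem solves all the other Fourier components of the equations in terms of $(\eps,\omega)$. The one remaining equation is $\partial_\eps\bar L=0$, where $\bar L(\eps,\omega)$ is the average of $L$ over a period.

The shift $\theta\to\theta+\pi$ shows that $\bar L$ is even in $\eps$. In appendix~\ref{app:exp} we find, up to a constant,
\begin{equation}\label{Lbar}
\bar L=\tfrac34\rho\,\big(\omega^2-\tfrac49\big)\eps^2+C\eps^4+O\big(\eps^6,\ \eps^4(\omega-\tfrac23)\big),
\end{equation}
with
\begin{equation}\label{C}
(\rho,C)_{\rm R}=\Big(\frac14,\ \frac1{216}\Big),\qquad
(\rho,C)_{\rm S}=\Big(\frac12,\ \frac{28129}{42192}\Big).
\end{equation}
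A second use of the implicit function theorem solves $\eps^{-1}\partial_\eps\bar L=0$ for an even analytic function $\omega(\eps)$. This gives two families of exact periodic solutions of \eqref{ham}, and hence two families of supersymmetric solutions defined for all $r$.

The action of the orbit, $2\pi\mathcal I=\oint(\sum_ap_a\dd q_a+\phi_1\dd c_2+\phi_2\dd c_1)$, is given by $\mathcal I=\partial_\omega\bar L$. From \eqref{Lbar},
\begin{equation}\label{omega}
\mathcal I=\rho\,\eps^2+O(\eps^4),\qquad \omega=\tfrac23+\omega_1\mathcal I+O(\mathcal I^2),\qquad \omega_1=-2C/\rho^2 .
\end{equation}

The linear frequency can be compared with the spectrum of \cite{BGvM}. Their eq.~(3.29) contains a multiplet of dimension $\Delta$ with
\[
18(\Delta-1)^2=93+3k^2-5\sqrt{289+14k^2},\qquad k=5\chi/3,
\]
where the Wilson line $\chi$ acts as a momentum along the circle. Matching $\Delta^2\simeq\frac52p_\eta^2$ at large momentum gives $p_\eta^2=k^2/15$. The multiplet is marginal, $\Delta=2$, at $k^2=80/9$, that is at $p_\eta^2=16/27$. This agrees with our value $(\omega/\dot\eta)^2=\frac49\cdot\frac43$.

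\section{Uplift to type IIB supergravity}\label{sec:uplift}

Every solution of the five-dimensional theory lifts to type IIB supergravity on $S^5$, together with its Killing spinors \cite{LSW,BHS}. The lift is smooth whenever the five-dimensional fields are. It maps constant SO(6) transformations to rotations of the sphere, and $\mathrm{SL}(2,\bbR)_0$ to the IIB duality group. Our two families therefore give smooth supersymmetric solutions on $\mathrm{AdS}_4\times S^5\times\bbR$.

\subsection{The duality rotation}

Over one period $T=2\pi/\omega$, the variables in \eqref{ham} return to their values while $\eta$ and $\psi_a$ shift by constants. By \eqref{param},
\begin{equation}\label{period}
Z(\tau+T)=\mathrm{Ad}\big(e^{-\vartheta\ttt_0}\,\mathcal R\big)\,Z(\tau),\qquad \mathcal R\in\mathrm U(1)^3\subset\mathrm{SO}(6),
\end{equation}
where $\vartheta=\frac12\oint\partial_jH\,\dd\tau$.

We can evaluate $\vartheta$ without further expansion. Integrating \eqref{euler} over a period and using \eqref{ham} gives $2j\vartheta+2\pi\mathcal I=T$. Hence
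\begin{equation}\label{theta}
\vartheta=\sqrt3\,\pi\Big(\frac1\omega-\mathcal I\Big)=\frac{3\sqrt3\,\pi}2\Big(1-\frac32\gamma\,\mathcal I+O(\mathcal I^2)\Big),\qquad \gamma=\omega_1+\frac49 .
\end{equation}
From \eqref{C} and \eqref{omega},
\begin{equation}\label{gamma}
\gamma_{\rm R}=\frac8{27},\qquad \gamma_{\rm S}=-\frac{2865}{586}.
\end{equation}
This proves \eqref{main} and completes (i). Since $\gamma\ne0$, the angle $\vartheta$ is strictly monotonic on $0<\eps<\eps_0$ if $\eps_0$ is small enough.

\subsection{Globally geometric and S-fold configurations}

Let $\mathfrak M\in\mathrm{SL}(2,\bbZ)$ have order $n\in\{1,2,3,4,6\}$. Then $\mathfrak M=g\,e^{\mp2\pi\ttt/n}g^{-1}$ for some $g\in\mathrm{SL}(2,\bbR)$ and one choice of sign. Act on the ten-dimensional solution with $g$, and suppose that
\begin{equation}\label{close}
\ell\,\vartheta(\eps)=2\pi\Big(k\pm\frac1n\Big)
\end{equation}
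for positive integers $k$ and $\ell$. By \eqref{period}, translation through $\ell$ periods, accompanied by the rotation $\mathcal R^\ell$ of the sphere, changes the fields exactly by $\mathfrak M$.

This translation acts freely, so the quotient is a smooth solution with monodromy $\mathfrak M$. Its internal space is the mapping torus of a rotation, which is diffeomorphic to $S^5\times S^1$. The numbers $(k\pm1/n)/\ell$ are dense in the positive reals and $\vartheta$ is strictly monotonic. The amplitudes solving \eqref{close} are therefore dense in $(0,\eps_0)$.

The quotient has no three-cycles, so only the five-form flux $N$ through $S^5$ must be quantised. This fixes the overall scale. For $n=1$ all bosonic fields are single-valued and $g$ is arbitrary. The axio-dilaton is bounded, so $g$ can be chosen to make the string coupling small everywhere, while large $N$ makes the curvature small.

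\subsection{Supersymmetry and residual symmetry}

In the frame $I_r$, the Killing spinors are $e^{A/2}$ times fixed AdS$_4$ Killing spinors. The identification preserves $A$ and, by \eqref{period}, maps the frame to itself. It therefore multiplies all four Killing spinors by a common sign. The two lifts of the identification to the fermions differ by $(-1)^F$, and one of them preserves all four supercharges. This completes the proof of (ii).

The standing waves are O(2) invariant, by section~\ref{sec:so3}. The Killing spinors are SO(3) singlets, so one may include an arbitrary element of this U(1) in the identification. Each compact standing wave thus has a flat direction of the Wilson line type described in \cite{BFI}.

For the rotating waves, the residual algebra $\mathfrak r\subset\mathfrak{so}(6)$ vanishes. For small $\eps$ it lies close to a subspace of $\mathfrak{so}(3)$. It is normalised by $(\bbZ_2)^2$ and by a cyclic permutation of the planes, and $\mathfrak{so}(3)$ is irreducible under these. So $\mathfrak r$ is either zero or a conjugate of $\mathfrak{so}(3)$ by the centraliser $\mathrm U(1)^3$ of $(\bbZ_2)^2$. The second case forces $X^1=X^2=X^3$. It is excluded because \eqref{dict} and \eqref{mu} give $\log X^a=\frac12\delta_a+O(\eps^2)$.

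\section{The ten-dimensional warp factor}\label{sec:warp}

Distinct five-dimensional solutions could in principle have the same uplift, so we prove inequivalence in ten dimensions. We call two solutions locally equivalent if they are related by duality, an overall rescaling and a local diffeomorphism respecting the AdS$_4$ factor.

Our solutions are analytic, and their internal space $S^5\times\bbR$ is complete and simply connected. A local equivalence therefore extends to a global one, and the five-form flux then fixes the rescaling. If $e^{2\mathcal A}$ is the coefficient of $\dd s^2_{\rm AdS_4}$ in the Einstein frame metric, it follows that $\min\mathcal A$ is an invariant.

In the uplift of \cite{BHS}, the five-dimensional metric is multiplied by $\Delta^{-2/3}$. The unimodular axio-dilaton matrix is $\Delta^{4/3}Y_IY_JM^{I\alpha,J\beta}$, where $Y\in S^5$ and $M$ is the scalar matrix. Hence
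\begin{equation}
e^{8\mathcal A}=e^{8A}\det\big(Y_IY_JM^{I\alpha,J\beta}\big).
\end{equation}
By $(\bbZ_2)^2$ invariance, $M$ does not mix different planes. The $2\times2$ matrix above is then a convex combination of its values on the three great circles in these planes. Since $\sqrt{\det}$ is concave on positive matrices, the minimum is attained on one of those circles.

For $Y$ in the $a$-th plane, $Y\otimes\bbR^2$ is a null two-plane in an eight-dimensional representation of $\mathfrak{so}(4,4)$. Its bivector is a multiple of $\mathsf n=\ttt_a+\cos\alpha\,\hh_a+\sin\alpha\,\bb_a$, where $\alpha$ is twice the angle along the circle. The determinant is the squared norm of this bivector. The bivector of a null plane has components of equal norm in all four compact $\mathfrak{su}(2)$ factors, so
\[
\det=4(X^a)^2\sum_r\ip{\mathsf n}{I_r}^2 .
\]
The constant and the power of $X^a$ are fixed by the $\mathrm U(1)^3$ uplift \cite{Cvetic}, in which the hyperscalars vanish and $\det=(X^a)^2$. We conclude that
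\begin{equation}\label{warp}
e^{8\mathcal A}=\frac{e^{6A}}{\mu_a^2}\Big(\ip{\mathsf n}P^2+\ip{\mathsf n}Q^2+\frac{\ip{\mathsf n}{[P,Q]}^2}{4F}\Big).
\end{equation}

We measure $\alpha$ in the frame of \eqref{PQ}. At the equilibrium, the flow equation and \eqref{angles} give $[P,Q]_a=8\mu_a^2(\nu_a^2+q_a^2)q_a^{-1}\,\bb$ in physical units, where $2\mu_a=\frac{25}{54}$. Then
\begin{equation}
e^{8\mathcal A}=e^{6A}\Big[\big(1-\tfrac23\cos\alpha\big)^2+\tfrac59\cos^2\alpha+\tfrac56\sin^2\alpha\Big]
=\frac16\Big(\frac{25}{54}\Big)^3\big(11-8\cos\alpha+\cos^2\alpha\big).
\end{equation}
This equals the expression $\big(\frac5{18}\sqrt{5/6}\,\big)^4\,\Xi$ of \cite{BFI} on the same circle, including its normalisation. It has a non-degenerate minimum at $\alpha=0$.

Now turn on $\eps$. At $\alpha=0$ the last term of \eqref{warp} is $O(\eps^2)$. To first order, $A$ and $\nu_a/\mu_a=\frac23$ are unchanged, while $q_a^2/\mu_a^2=\frac59(1+2\delta_a)$. So $e^{8\mathcal A}$ is multiplied by $1+\frac53\delta_a$ at $\alpha=0$. Minimising over the period gives
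\begin{equation}
\min e^{8\mathcal A}=\frac23\Big(\frac{25}{54}\Big)^3\times
\begin{cases}
1-\frac53\eps+O(\eps^2)&\text{(R)},\\[0.5ex]
1-\frac{10}3\eps+O(\eps^2)&\text{(S)}.
\end{cases}
\end{equation}
As $\eps\to0$, every minimiser approaches $\alpha=0$ and a minimum of $\delta_a/\eps$. The derivative of \eqref{warp} with respect to $\eps$ is therefore negative at every minimiser for small $\eps$, and $\min\mathcal A$ is strictly decreasing.

After reducing $\eps_0$ if necessary, the members of each family are pairwise locally inequivalent, and none is equivalent to the solution of \cite{BFI}.

\section{Discussion}\label{sec:disc}

The holographic free energy on $S^3$ is $\mathcal F=N^2\oint e^{2A}\dd r$. This is $N^2$ times the period of the compact solution in the physical Hamiltonian time, so $\mathcal F=N^2\ell\,e^{-E}T$. We use $\dd E=\omega\,\dd\mathcal I$, together with \eqref{theta} and \eqref{close}, to obtain
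\begin{equation}\label{free}
\mathcal F=2\pi\Big(k\pm\frac1n\Big)N^2\Big(\frac{25}{54}\Big)^{3/2}\sqrt{\frac25}\ \Big(1+\frac\gamma2\,\mathcal I^2+O(\mathcal I^3)\Big).
\end{equation}
The prefactor is the free energy found in \cite{BFI}. The last factor is $1+\frac1{108}\eps^4+\dots$ for rotating waves and $1-\frac{2865}{4688}\eps^4+\dots$ for standing waves. At equal total duality angle, the standing waves have lower free energy than the SO(3) invariant solution, and the rotating waves have higher.

To count solutions, fix $\mathfrak M$, a family, and a closed interval $\mathcal J$ of positive length in the range of $\vartheta/2\pi$. Pairs $(k,\ell)$ with $nk\pm1$ coprime to $\ell$ give distinct values of $\vartheta$ in \eqref{close}. For each $\ell$ coprime to $n$, the number of such $k$ with $\vartheta/2\pi\in\mathcal J$ is $|\mathcal J|\,\varphi(\ell)$, where $\varphi$ is Euler's function, up to an error bounded by the number of divisors of $\ell$. The number of pairs with $\ell\le\ell_0$ therefore grows like $\ell_0^2$.

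By \eqref{free}, each of these solutions has $\mathcal F\le\text{const}\cdot\ell_0N^2$. By section~\ref{sec:warp}, they are pairwise locally inequivalent. This completes the proof of (iii). In comparison, the winding towers of \cite{A1,BFI,BGvM} grow linearly with $\mathcal F$, and each consists of a single local geometry.

Our construction is classical, and it is local in the amplitude. We have not estimated $\eps_0$, so we cannot name the smallest $\ell$ for which \eqref{close} has a solution. It would be interesting to follow both branches to large amplitude. The physical charge $je^{-E}$ decreases along both. If it can be continued to a non-zero nilpotent $Q_0$, one might obtain parabolic monodromies, which we have not found.

The polynomial $\mathcal P$ has two positive roots, one in $(1,\frac65)$ and one in $(\frac{24}5,5)$. Their ratio is not the square of an integer, so the same bifurcation argument gives two further families on $\mathrm{AdS}_4\times S^5\times\bbR$ that keep the full SO(3). We have not computed the coefficient $\gamma$ for these families and make no claim that they compactify.

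Finally, the dual theories should arise from $\cN=4$ super Yang--Mills on a circle with periodically modulated couplings and masses. It remains to be understood how the condition \eqref{close} appears in that description.

\appendix

\section{Equations of motion}\label{app:eom}

We check that \eqref{matter}, \eqref{w12}, \eqref{frame} and $A'=\frac23w^3$ imply the field equations of \eqref{lag}. The kinetic term $\mathcal T=\frac14\sum_a((\log X^a)')^2+(v,v)$ and the potential become
\begin{equation}
\mathcal T=(K,K)+4\sum_a(w_a^3)^2-3A'^2,\qquad V=\mathcal T-6A'^2-6e^{-2A}.
\end{equation}
The second identity is the Einstein constraint. From \eqref{frame},
\begin{equation}\label{w3}
(w_a^3)'=(2A'-4w_a^3)\,w_a^3-(K_a,K)+\tfrac12e^{-2A}.
\end{equation}
Summing over $a$ gives the other Einstein equation, $A''=e^{-2A}-\frac23\mathcal T$.

The equations for $X^a$ require $\frac12(\log X^a)''+2A'(\log X^a)'$ and $X^a\partial V/\partial X^a$ to agree up to terms independent of $a$. By \eqref{w3} and \eqref{lag}, both equal $8(w_a^3)^2-12A'w_a^3+2(K_a,K)$ up to such terms.

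For the hyperscalars, the gradients with respect to $(\cdot,\cdot)$ are $\nabla w_a^r=-J_rK_a$ and $\nabla(K,K)=-2w^rJ_rK-2[\xi_{\mathfrak h},K]$. The covariant derivatives along the flow are
\begin{equation}
DK=\sum_a(2A'-4w_a^3)K_a+w^rJ_rv+[\xi_{\mathfrak h},v],\qquad DJ_3=\tfrac23w^1J_1 .
\end{equation}
Using $v=J_3K$ and $w_a^1=\frac13w^1$, we find
\begin{equation}
Dv+4A'v=\tfrac53w^1J_1K+3w^3J_3K-4\sum_aw_a^3J_3K_a-[\xi_{\mathfrak h},K]=\tfrac12\nabla V,
\end{equation}
which is their equation of motion.

Lastly, the gauge currents are proportional to $\ip{\ttt_a}v$. They vanish because $v=[I_3,\xi]-2w^1I_2$, while $[\ttt_a,\xi]=0$ and $w_a^2=0$. It is therefore consistent to set the gauge fields to zero.

\section{Expansion to fourth order}\label{app:exp}

We count $\delta_a$ as order $\eps$ and $z$ as order $\eps^2$. Define $u_2=\frac12\sum_a\delta_a^2$, $u_3=\delta_1\delta_2\delta_3$, $s=1+z_3$, $\hat x=x-s$ and $\hat y=y+s$. Then
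\begin{equation}\label{prods}
\begin{gathered}
\prod_a(x-s_a)=\hat x^3-\hat xu_2-u_3,\qquad
\prod_a(y+s_a)=\hat y^3-\hat yu_2+u_3,\\
\prod_as_a=s^3-su_2+u_3 .
\end{gathered}
\end{equation}
At the equilibrium $\hat x=\hat y=d$. The coefficients of $\cosh\phi_1$ and $\cos\phi_2$ in \eqref{F} are $F_+$ and $F_-$, where $F_\pm=1\pm2/\sqrt5$. Expanding \eqref{F} at $\phi_1=\phi_2=0$ gives
\begin{equation}
\begin{aligned}
F={}&\tfrac{10}3+10z_1-5z_3-340z_1^2+500z_1z_2+10z_1z_3-\tfrac{550}3z_2^2-\tfrac{25}3z_2z_3+\tfrac5{12}z_3^2\\
&-\tfrac59\big(1+3z_1-\tfrac{10}3z_2+\tfrac13z_3\big)u_2-\tfrac{10}{27}u_3-\tfrac{25}{324}u_2^2+\dots
\end{aligned}
\end{equation}
We insert this and \eqref{prods} into \eqref{H}. The terms linear in $z$ cancel, which proves that \eqref{eq} is an equilibrium. At zero momenta,
\begin{equation}
H=E_0+\tfrac12z^T\mathsf Uz+\big(\tfrac19+\mathsf g\cdot z\big)u_2-\tfrac7{18}u_3+\tfrac{43}{324}u_2^2+\dots,
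\end{equation}
with
\begin{equation}
\mathsf U=\begin{pmatrix}210&-150&-\frac{15}2\\[0.4ex]-150&\frac{325}3&\frac{25}6\\[0.4ex]-\frac{15}2&\frac{25}6&\frac{11}6\end{pmatrix},\qquad
\mathsf g=\tfrac1{36}(40,-20,-25).
\end{equation}

The momentum dependence of $H$ is $\sum_a\log\cosh p_a-(F_+\phi_1^2-F_-\phi_2^2)/2F+\dots$. The Legendre transform of $\log\cosh p_a$ is $\dot s_a^2/8s_a+\dot s_a^4/192s_a^2+\dots$. The inverse masses of $x$ and $y$ are $-4xF_+/F$ and $4yF_-/F$. In the coordinates $z$, the inverse mass matrix is therefore
\begin{equation}
\mathsf K=\begin{pmatrix}-\frac{11}{15}&-1&0\\[0.4ex]-1&-\frac{33}{25}&0\\[0.4ex]0&0&\frac43\end{pmatrix},\qquad\text{so that}\qquad
\mathsf{KU}=\begin{pmatrix}-4&\frac53&\frac43\\[0.4ex]-12&7&2\\[0.4ex]-10&\frac{50}9&\frac{22}9\end{pmatrix}.
\end{equation}
To fourth order, and up to a constant,
\begin{equation}\label{L4}
\begin{aligned}
L={}&\tfrac12\dot z^T\mathsf K^{-1}\dot z-\tfrac12z^T\mathsf Uz
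+\sum_a\Big[\tfrac18\dot\delta_a^2(1-z_3-\delta_a+\delta_a^2)+\tfrac1{192}\dot\delta_a^4\Big]-\tfrac14\dot z_3\dot u_2\\
&-\big(\tfrac19+\mathsf g\cdot z\big)u_2+\tfrac7{18}u_3-\tfrac{43}{324}u_2^2 .
\end{aligned}
\end{equation}
Its quadratic part gives \eqref{lin}.

The quadratic terms in the equations of motion excite only the harmonics 0 and 2. We may therefore insert
\begin{equation}
\zeta=\eps\cos\theta+\eps^2(b_0+b_2\cos2\theta),\qquad z=\eps^2(\mathsf z_0+\mathsf z_2\cos2\theta)
\end{equation}
into \eqref{L4}, average, and extremise over $b_0,b_2,\mathsf z_0,\mathsf z_2$ at $\omega=\frac23$. Higher corrections affect $\bar L$ only at order $\eps^6$. The averages needed are
\begin{equation}
\begin{gathered}
\overline{\zeta^2}=\tfrac12\eps^2+\eps^4\big(b_0^2+\tfrac12b_2^2\big),\qquad
\overline{\dot\zeta^2}=\omega^2\big(\tfrac12\eps^2+2\eps^4b_2^2\big),\qquad
\overline{\zeta^3}=\eps^4\big(\tfrac32b_0+\tfrac34b_2\big),\\
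\overline{\zeta\dot\zeta^2}=\omega^2\eps^4\big(\tfrac12b_0+\tfrac34b_2\big),\qquad
\overline{\zeta^2\dot\zeta^2}=\tfrac18\omega^2\eps^4,\qquad
\overline{\zeta^4}=\omega^{-4}\,\overline{\dot\zeta^4}=\tfrac38\eps^4 .
\end{gathered}
\end{equation}

\paragraph{Rotating waves.}
Here $b_0=0$ and $\mathsf z_2=0$ by \eqref{ansatz}. Also $u_2=\frac34\eps^2+O(\eps^3)$, $\overline{u_2}=\frac32\overline{\zeta^2}$ and $\overline{u_3}=\overline{\zeta^3}$. The $\eps^2$ term of $\bar L$ gives $\rho=\frac14$. The coefficient of $\eps^4$ is
\begin{equation}
\tfrac14b_2^2+\tfrac16b_2-\tfrac{91}{1728}-\tfrac12\mathsf z_0^T\mathsf U\mathsf z_0-\tfrac34\,\mathsf g_0\cdot\mathsf z_0,\qquad
\mathsf g_0=\tfrac1{36}(40,-20,-21).
\end{equation}
One has $\mathsf U^{-1}\mathsf g_0=-\frac1{270}(125,166,220)$, so $\mathsf g_0^T\mathsf U^{-1}\mathsf g_0=\frac{49}{162}$. The extremal value is
\begin{equation}
C_{\rm R}=-\frac1{36}-\frac{91}{1728}+\frac9{32}\cdot\frac{49}{162}=\frac1{216}.
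\end{equation}

\paragraph{Standing waves.}
Here $u_2=3\zeta^2$ and $u_3=2\zeta^3$. The $\eps^2$ term gives $\rho=\frac12$. The coefficient of $\eps^4$ is
\begin{equation}
\tfrac12b_2^2+\tfrac13b_2-\tfrac13b_0^2+b_0-\tfrac{91}{288}
-\tfrac12\mathsf z_0^T\mathsf U\mathsf z_0-\tfrac32\,\mathsf g_0\cdot\mathsf z_0
-\tfrac14\mathsf z_2^T\mathsf N\mathsf z_2-\tfrac34\,\mathsf g_2\cdot\mathsf z_2,
\end{equation}
where $\mathsf N=\mathsf U-\frac{16}9\mathsf K^{-1}$ and $\mathsf g_2=\frac1{36}(40,-20,-13)$. One has $\mathsf N^{-1}\mathsf g_2=\frac1{26370}(7365,9126,15380)$, so $\mathsf g_2^T\mathsf N^{-1}\mathsf g_2=-\frac{4393}{47466}$. The extremal value is
\begin{equation}
C_{\rm S}=-\frac1{18}+\frac34-\frac{91}{288}+\frac98\cdot\frac{49}{162}-\frac9{16}\cdot\frac{4393}{47466}=\frac{28129}{42192}.
\end{equation}
This establishes \eqref{C}.

\end{document}
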